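\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title{Mother Bodies of Polyhedra and\\ the Sticking Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A mother body of a polyhedron is a positive measure with the same exterior potential, whose support has no volume and separates no region from the exterior. Gustafsson and Sakai obtained mother bodies for all polygons by proving that every polygon contains a convex polygon that \emph{sticks} to it, meaning that each of its sides overlaps the boundary. We settle the corresponding sticking problem in higher dimensions: for every $n\ge3$ there is a polyhedron in $\R^n$, homeomorphic to a ball, to which no convex polyhedron sticks. We also construct mother bodies without using sticking. The construction applies to convex polyhedra in $\R^3$ with any number of disjoint notches in general position, and in particular to our example.
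\end{abstract}

\maketitle

\section{Introduction and Results}

\subsection{Introduction}
Let $E$ be the Newtonian kernel in $\R^n$, normalized by $-\Delta E=\delta$. The \emph{potential} of a compactly supported measure $\mu$ is
\[
U^\mu=E*\mu .
\]
We write $U^\Omega$ for the potential of Lebesgue measure on a compact set $\Omega$. A mother body concentrates the mass of $\Omega$ on a skeleton without changing the field outside. The notion goes back to Zidarov \cite{Z}, and the following axioms are due to Gustafsson \cite{G}.

\begin{quote}
\textbf{Definition.} A positive measure $\mu$ is a \emph{mother body} of $\Omega$ if $U^\mu\ge U^\Omega$ in $\R^n$ with equality outside $\Omega$, the set $\supp\mu$ has Lebesgue measure zero, and every point of $\Omega\setminus\supp\mu$ can be joined to $\R^n\setminus\Omega$ by a curve avoiding $\supp\mu$.
\end{quote}

A \emph{convex polyhedron} is the convex hull of a finite set, assumed to have nonempty interior. A \emph{polyhedron} is a finite union of convex polyhedra. Its \emph{faces} are the components of the set of boundary points near which it coincides with a half-space. Thus faces are relatively open and have dimension $n-1$.

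Gustafsson \cite{G} proved that a convex polyhedron has exactly one mother body. Gustafsson and Sakai \cite{GS} showed that, in any dimension, the mother bodies of a polyhedron correspond to certain decompositions into convex polyhedra. They also proved that every polygon has a mother body. For planar domains with curved boundary see \cite{SSS}, and for the analogous problem for the equilibrium measure see \cite{LR}.

The main ingredient of the planar existence theorem is geometric: every polygon contains a convex polygon each of whose sides overlaps a side of the original one. Such pieces can be peeled off until nothing is left. The same statement for polyhedra would give mother bodies in all dimensions, and to our knowledge it has remained undecided since \cite{GS}. We show that it is false in every dimension $n\ge3$, and we give another construction for two families of polyhedra.

\subsection{Geometric Results}
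The first family consists of convex polyhedra with dents or cavities that do not interfere with one another.

\begin{theorem}\label{dents}
Let $K,T_1,\dots,T_m$ be convex polyhedra in $\R^n$, with the $T_j$ pairwise disjoint. Suppose that the face hyperplanes of the $T_j$ are distinct, that no three of them contain a common $(n-2)$-dimensional flat, and that no face hyperplane of $T_i$ meets $T_j$ for $i<j$. Then the closure of $\Int K\setminus\bigcup_jT_j$ has a mother body.
\end{theorem}

In the second family the extended faces may cross the other removed sets freely. A \emph{notch} in a convex polyhedron $K\subseteq\R^3$ is a wedge
\[
N=\{a\le0,\ b\le0\},
\]
where $a,b$ are affine functions with independent gradients and the line $\{a=b=0\}$ meets $\Int K$. If $N_1,\dots,N_m$ are notches and the sets $N_j\cap K$ are pairwise disjoint, we call the closure of $\Int K\setminus\bigcup_jN_j$ a \emph{notched polyhedron}. It is homeomorphic to a ball, since each $N_j\cap K$ is a polyhedral ball meeting $\partial K$ in a disc. It is in \emph{general position} if, among the $2m$ planes bounding the notches, no three contain a common line and no four contain a common point.

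\begin{theorem}\label{notches}
Every notched polyhedron in general position has a mother body.
\end{theorem}

This family includes generic small perturbations of Chazelle's polyhedra \cite{C}, whose convex decompositions need a quadratic number of pieces.

\subsection{Structural Results}
We now turn to the condition of \cite{GS}.

\begin{definition}[Sticking condition]
A convex polyhedron $P$ \emph{sticks to} a polyhedron $\Omega$ if $P\subseteq\Omega$ and every face of $P$ meets a face of $\Omega$.
\end{definition}

Near a common point of two such faces, $P$ and $\Omega$ coincide with the same half-space. So the faces overlap in an $(n-1)$-dimensional set.

\begin{theorem}[Main Result]\label{main}
There is a notched polyhedron $\Omega\subseteq\R^3$, in general position and with $30$ notches, such that for every $n\ge3$ no convex polyhedron sticks to $\Omega\times[0,1]^{n-3}$. Nevertheless, each of these polyhedra has a mother body.
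\end{theorem}

Together with \cite{GS}, this shows that every polyhedron in $\R^n$ has a sticking convex subpolyhedron if and only if $n\le2$. The example does not rely on any coincidence among its faces, and it survives all small perturbations of the notches.

Theorem~\ref{main} rules out the peeling method in higher dimensions. It does not decide the general existence problem, which we leave open.

\begin{question}
Does every polyhedron in $\R^n$, $n\ge3$, have a mother body?
\end{question}

\section{Preliminary}

A \emph{decomposition} of a polyhedron $\Omega$ is a finite family of convex polyhedra, called \emph{cells}, with disjoint interiors and union $\Omega$. For a hyperplane $H$, let $G_H$ be the union of the faces of cells that lie in $H$. This is a relatively open subset of $H$.

\begin{definition}
A decomposition is \emph{accessible} if, for every $H$, each component of $G_H$ meets a face of $\Omega$.
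\end{definition}

The next lemma is the easy direction of the correspondence in \cite{GS}, and the measure on each cell is that of \cite{G}. We include the proof in the form that we need.

\begin{lemma}\label{criterion}
A polyhedron with an accessible decomposition has a mother body.
\end{lemma}

\begin{proof}
Write a cell as $P=\bigcap_F\{\ell_F\ge0\}$, where $F$ runs over its faces and $\ell_F$ is affine with unit gradient and vanishes on $F$. On $P$ set
\[
u=\tfrac12\min_F\ell_F^2,
\]
and set $u=0$ outside $\Omega$. Let $M_P$ be the set of points of $P$ where the minimum is attained at least twice. Then $M=\bigcup_PM_P$ is a compact null set.

Both $u$ and $\nabla u$ vanish on the boundaries of the cells. Green's formula therefore gives $\Delta u=\chi_\Omega-\mu$, where $\mu$ is carried by $M$ and has surface density $\ell_F|\nabla\ell_F-\nabla\ell_{F'}|$ where $F$ and $F'$ attain the minimum. Thus $\mu\ge0$. Since $u$ has compact support, $U^\mu-U^\Omega=u$.

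It remains to find the curves. For a face $F$ of $P$, put
\[
V_F=\{x\in\Int P:\ \ell_F(x)<\ell_{F'}(x)\text{ for all other faces }F'\text{ of }P\}.
\]
These sets are convex, they avoid $M$, and their union is dense in $\Omega$. If faces $F$ and $F'$ of two different cells have a common point, a small ball about it avoids $M$ and meets both $V_F$ and $V_{F'}$. If $F$ meets a face of $\Omega$, a small ball joins $V_F$ to the exterior in the same way. By accessibility, every $V_F$ is joined to the exterior through a chain of such steps. Finally, each point of $\Omega\setminus\supp\mu$ is the center of a ball that avoids $\supp\mu$ and meets some $V_F$.
\end{proof}

We will obtain decompositions by extending faces of $\Omega$ to interior \emph{walls}, a standard procedure in computational geometry \cite{C,PY}. The difficulty is to keep them accessible. A wall ending on one side of an earlier wall does no harm, because a curve can pass on the other side. Two walls ending on opposite sides along the same segment block that passage.

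\section{Mother Bodies for Dented and Notched Polyhedra}

\subsection{Proof of Theorem~\ref{dents}}
Here each hyperplane needs to be used only once, so no blocking occurs.

\begin{proof}
Let $\Omega$ be the polyhedron in the statement. Discard the $T_j$ that miss $\Int K$. We start with the single cell $K$ and remove the $T_j$ in order. The connected set $T_j\cap\Int K$ misses the earlier $T_i$ and their face hyperplanes, so it lies in the interior of one current cell $P$. Write
\[
T_j\cap K=K\cap\{g_1\le0,\dots,g_r\le0\},
\]
using only the faces of $T_j$ that meet $\Int K$. Cut $P$ by $\{g_1=0\}$, cut the negative part by $\{g_2=0\}$, and so on. Discard the last negative part, which is $T_j\cap K$.

Each cut divides the interior of a convex polyhedron along a relatively open convex wall $S$, which contains a face of $\Omega$. Let $H$ be the hyperplane of $S$. The closure of an earlier wall does not meet $S$. A later wall whose closure meets $S$ lies on one side of $H$.

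Let $S'$ be the set of points of $S$ lying on at most one other face hyperplane of the $T_j$. We have removed finitely many flats of dimension at most $n-3$, so $S'$ is connected and dense in $S$. Each hyperplane carries at most one wall. Hence at $x\in S'$ one of the two small open half-balls bounded by $H$ meets no wall. This half-ball lies in a cell or in some $T_j$. Accordingly, $x$ belongs to $G_H$ or to a face of $\Omega$.

If a component of $G_H$ met $S$ but no face of $\Omega$, its intersection with $S'$ would be nonempty, open and closed in $S'$. It would then contain $S'$, which is impossible. Every face of a cell overlaps a wall or a face of $\Omega$, so the decomposition is accessible. Now apply Lemma~\ref{criterion}.
\end{proof}

\subsection{Notched Polyhedra}
A wall coming from one notch may cross the edge of another. That edge then needs a wall on each side. We will take these two walls from different faces of the notch.

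Let $\Omega$ be a notched polyhedron in general position, with notches $N_j=\{a_j\le0,b_j\le0\}$. Put
\[
A_j=\{a_j=0\},\quad B_j=\{b_j=0\},\quad e_j=A_j\cap B_j\cap\Int K,\quad D=\Int K\setminus\bigcup_jN_j .
\]
We call $A_j$ and $B_j$ the \emph{cutting planes}. Near a point of $e_j$, the set $D\cap A_j$ coincides with the half-plane $\{a_j=0,b_j>0\}$, and similarly for $B_j$.

We build walls in steps $j=1,\dots,m$. At any moment before step $j$, the points of $e_j$ in the closures of existing walls are called \emph{break points}. There are finitely many, and they divide $e_j$ into open \emph{intervals}. A \emph{region} of $A_j$ is a component of what is left of $D\cap A_j$ after removing the existing walls. Regions of $B_j$ are defined in the same way. Each interval is adjacent to exactly one region of each of the two planes.

\begin{quote}
\textbf{Step $j$.} Label the intervals of $e_j$ alternately by $A_j$ and $B_j$. For each interval, declare the adjacent region of the indicated plane to be a wall.
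\end{quote}

We regard the walls as added one at a time. Each is relatively open in its plane, and relatively closed in what was left of $D$ before it was added.

\begin{lemma}\label{regions}
At every moment before step $j$, the following hold for $A=A_j$ and for $A=B_j$.
\begin{enumerate}[(a)]
\item Every region of $A$ is simply connected.
\item A segment in $D\cap A$ with both endpoints in one region lies in that region.
\item Different intervals of $e_j$ are adjacent to different regions of $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each set $N_k\cap A$ is either empty or convex and unbounded. Hence $A\setminus D$ is connected and unbounded, which gives (a) before any wall is added. At that moment (b) and (c) are clear.

A new wall meets each region in finitely many disjoint straight crosscuts. A crosscut divides a simply connected domain into two simply connected domains, so (a) persists. A segment in the old region that meets a straight crosscut, with neither endpoint on it, crosses it exactly once. Its endpoints then lie on different sides, so (b) persists.

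Suppose that the new wall lies in a plane $H$ and creates a break point $p$. By general position, no cutting planes other than $H,A_j,B_j$ pass through $p$. Near $p$ the set $D\cap H$ is a single sector, so the wall contains this sector. Thus one of the crosscuts starts at $p$. It separates the regions adjacent to the two new intervals, so (c) persists.
\end{proof}

The next lemma uses the classical passage from local to global convexity, as in \cite{T}.

\begin{lemma}\label{convex}
Let $D'$ be $D$ with all the walls removed. The closures of the components of $D'$ form a decomposition of $\Omega$, and no wall meets the interior of a cell.
\end{lemma}

\begin{proof}
Let $Z$ be the finite set of all break points used in the construction. Every point of $\partial D'\setminus Z$ is the center of a flat disc disjoint from $D'$. This is clear on $\partial K$, on the faces of the notches and on the walls. At a point of an interval of $e_j$, take half of the disc in the adjacent wall and the other half in $\partial N_j$.

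Let $Q$ be a component of $D'$. Suppose that $[x,y]\cup[y,w]\subseteq Q$, where $x,y,w$ span a plane avoiding $Z$. We claim that $[x,w]\subseteq Q$. Otherwise let $t\in(0,1]$ be the least number such that
\[
s_t=[\,y+t(x-y),\ y+t(w-y)\,]
\]
is not contained in $Q$. A point of $s_t\setminus Q$ is not an endpoint of $s_t$. The disc centered there misses all $s_{t'}$ with $t'<t$, so it meets the plane of the triangle along $s_t$. Thus $s_t\setminus Q$ is both open and closed in $s_t$, a contradiction.

Any two points of $Q$ are joined by a polygonal path. After perturbing its vertices, we can apply the claim repeatedly. Hence $[x,y]\subseteq Q$ for a dense set of pairs in $Q\times Q$. It follows that $\overline Q$ is convex and that no wall meets its interior. Its boundary lies in finitely many planes, so it is a convex polyhedron.
\end{proof}

Let $S$ be a wall in a plane $H$. A point $x\in S$ on exactly one other cutting plane $H'$ is \emph{blocked by $H'$} if both small half-discs of $H'\setminus H$ at $x$ lie in walls. These walls come from a later step than $S$. The closure of the set of points blocked by $H'$ is a finite union of disjoint closed segments, which we call \emph{seams}. Alternating the labels does not prevent seams, but it gives each of them a free end.

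\begin{lemma}\label{seams}
Every wall remains connected after all its seams are removed.
\end{lemma}

\begin{proof}
Fix a wall $S\subseteq H$ and a later step $j$. We consider the seams in $A=A_j$; the case of $B_j$ is the same.

\emph{Location of the seams.} Let $x\in S$ be blocked by walls $W,W'\subseteq A$. When $S$ was added, it produced a crosscut $\gamma$ through $x$ in some region of $A$. The walls $W$ and $W'$ lie on different sides of $\gamma$. By Lemma~\ref{regions}(c), their intervals lie in a single interval $J$ adjacent to that region.

If $\gamma$ had no endpoint in $J$, small half-discs along $J$ would join $W$ to $W'$ in the region without meeting $\gamma$. So $\gamma$ starts at the point $p=e_j\cap H$, and for the same reason
\begin{equation}\label{between}
\text{$p$ lies between the intervals of $W$ and $W'$.}
\end{equation}
Only one crosscut in $S\cap A$ starts at $p$, so it contains all points of $S$ blocked by $A$. The two intervals next to $p$ receive different labels. By Lemma~\ref{regions}(c), only one of the adjacent regions of $A$ becomes a wall. Thus no point near $p$ is blocked.

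Each seam in $A$ therefore has the form $[z_0,z_1]$, where $z_0\ne p$ is the endpoint nearer to $p$ and $[z_0,z_1)\subseteq S$. It is disjoint from the seams in $B_j$, which lie on another ray from $p$.

\emph{The set $[z_0,z_1)$ misses the seams of earlier steps.} Suppose that $z\in[z_0,z_1)$ lies on an earlier seam, in the plane $H'=\{\psi=0\}$. Choose the sign of the affine function $\psi$ so that $\psi(p)<0$. The only cutting planes through $z$ are $H,H'$ and $A$. Hence both half-discs of $H'\setminus H$ at $z$ lie in walls built before step $j$.

The points of $[z_0,z_1]$ just beyond $z$ are blocked. So the two quadrants of $A\setminus(H\cup H')$ at $z$ on which $\psi>0$ lie in walls $W$ and $W'$ satisfying \eqref{between}.

Let $R$ be the component of $D\cap A$ containing $z$, and let $c$ be the component of $R\cap H'$ containing $z$. This crosscut divides $R$ into two parts. Denote them by $R^+$ and $R^-$ according to the sign of $\psi$ near $z$.

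We claim that $W$ misses $c$. If $w\in W\cap c$, choose $w'\in W$ with $\psi(w')<0$, so close to $w$ that $[z,w']\subseteq R$. For $z'\in W$ close to $z$ with $\psi(z')>0$, the segment $[z',w']$ lies in $R$, and hence in $W$ by Lemma~\ref{regions}(b). But this segment crosses $H'$ at a point that tends to $z$ as $z'\to z$. That point lies in an earlier wall, a contradiction. Thus $W\subseteq R^+$, and likewise $W'\subseteq R^+$.

Choose points $y,y'$ in the intervals of $W,W'$. Suppose that $\psi(y)<0$. Then a thin one-sided neighborhood of $[p,y]$ in $D\cap A$ is connected, avoids $c$, and meets both $W$ and the segment $(p,z)\subseteq R^-$. This is impossible. Therefore $\psi(y)\ge0$, and similarly $\psi(y')\ge0$. By \eqref{between} we get $\psi(p)\ge0$, a contradiction.

\emph{Conclusion.} Remove the seams one at a time, in the order of the steps. Each lies in the remaining domain, except possibly for one endpoint. Removing such a segment does not disconnect a plane domain.
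\end{proof}

\begin{proof}[Proof of Theorem~\ref{notches}]
We show that the decomposition in Lemma~\ref{convex} is accessible. Let $S$ be a wall, say in $H=A_j$. Remove from $S$ its seams and the finitely many points lying on three cutting planes. By Lemma~\ref{seams}, the remaining set $S'$ is connected, and it is dense in $S$. At each of its points, one of the two small open half-balls bounded by $H$ meets no wall. Hence $S'\subseteq G_H$.

Take a point $y$ in the interval of $S$ that lies on no cutting plane other than $A_j$ and $B_j$. By Lemma~\ref{regions}(c), the region of $B_j$ adjacent to this interval is not a wall. So near $y$ the half-space $\{a_j\ge0\}$ coincides with one cell. Its face through $y$ meets both $S'$ and a face of $\Omega$ contained in $\{a_j=0,b_j<0\}$.

Thus the component of $G_H$ containing $S'$ meets a face of $\Omega$. Every face of a cell overlaps a wall or a face of $\Omega$, so the decomposition is accessible. Lemma~\ref{criterion} completes the proof.
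\end{proof}

\section{The sticking condition}

\subsection{Motivating example: three thin notches}
A very small and thin notch behaves like a point together with a plane through it. A sticking polyhedron can use either side of that plane as one of its defining half-spaces, but only if it also touches the notch.

In coordinates $x_1,x_2,x_3$, with indices modulo $3$, let $p_k$ be the point with
\[
x_{k-1}=1,\qquad x_k=0,\qquad x_{k+1}=-1,
\]
and attach to it the plane $\{x_k=0\}$. The half-space $\{x_k\ge0\}$ contains $p_{k+1}$ and excludes $p_{k-1}$. If only the positive half-spaces are allowed, one of them leaves a notch inside, while any two exclude a notch that must be touched.

There are three ways around this obstruction, namely the wedges $\{x_k\ge0\ge x_{k+1}\}$. We will place another triple of notches in each wedge, oriented so that only its positive half-spaces are available.

\subsection{Signed kernels}
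Let $(p_\alpha)_{\alpha\in I}$ be finitely many points in $\R^3$. Let $f_\alpha$ be affine functions such that $f_\alpha(p_\beta)=0$ exactly when $\beta=\alpha$. We call $(p_\alpha,f_\alpha)_{\alpha\in I}$ a \emph{configuration}.

\begin{definition}
A \emph{signed kernel} of a configuration is a set $J\subseteq I$ with signs $\sigma_\alpha\in\{\pm1\}$, $\alpha\in J$, such that
\begin{enumerate}
\item[(K1)] $\sigma_\alpha f_\alpha(p_\beta)>0$ for all distinct $\alpha,\beta\in J$;
\item[(K2)] for every $\beta\notin J$ there is $\alpha\in J$ with $\sigma_\alpha f_\alpha(p_\beta)<0$.
\end{enumerate}
\end{definition}

For fixed signs this is the kernel of a directed graph, a notion due to von Neumann and Morgenstern \cite{NM}. The obstruction above is the familiar fact that a directed triangle has no kernel.

\begin{proposition}\label{reduction}
Suppose that a configuration has no signed kernel and that its points are the vertices of a convex polyhedron $K$. Then one can cut a notch at each vertex of $K$ so that the resulting notched polyhedron is in general position and no convex polyhedron sticks to it.
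\end{proposition}

\begin{proof}
Each $f_\alpha$ takes both signs on the other vertices, since otherwise $\{\alpha\}$ with a suitable sign would be a signed kernel. Thus the plane $\{f_\alpha=0\}$ meets $\Int K$. Choose an affine function $y_\alpha$ that vanishes at $p_\alpha$ and is positive on the rest of $K$. For small $\eta>0$ put
\[
g_\alpha^{\pm}=\pm f_\alpha+\eta y_\alpha-\eta^2,\qquad N_\alpha=\{g_\alpha^+\le0,\ g_\alpha^-\le0\}.
\]
The edge $\{f_\alpha=0,\ y_\alpha=\eta\}$ meets $\Int K$, so $N_\alpha$ is a notch. It contains $p_\alpha$ in its interior. Since $y_\alpha\le\eta$ on $N_\alpha$, the set $N_\alpha\cap K$ shrinks to $p_\alpha$ as $\eta\to0$. Fix $\eta$ so small that these sets are disjoint and
\begin{equation}\label{signs}
\operatorname{sign}g_\alpha^\sigma=\operatorname{sign}\bigl(\sigma f_\alpha(p_\beta)\bigr)\quad\text{on }N_\beta\cap K,\qquad \alpha\ne\beta,\ \sigma=\pm1 .
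\end{equation}
All these properties persist under small changes of the functions $g_\alpha^\pm$. After such a change, the notched polyhedron $\Omega$ is in general position.

Suppose that $P$ sticks to $\Omega$. Each face of $P$ overlaps either a face of $K$ or a set
\[
F_\alpha^\sigma=\{g_\alpha^\sigma=0,\ g_\alpha^{-\sigma}<0\}\cap\Int K .
\]
In the latter case, the corresponding half-space of $P$ is $\{g_\alpha^\sigma\ge0\}$. Both signs cannot occur for the same $\alpha$, because $g_\alpha^{-\sigma}<0$ on $F_\alpha^\sigma$. Let $J$ be the set of indices that occur and let $\sigma_\alpha$ be their signs. Since $P\subseteq K$,
\begin{equation}\label{cell}
P=K\cap\bigcap_{\alpha\in J}\{g_\alpha^{\sigma_\alpha}\ge0\}.
\end{equation}

If $\beta\in J$, then $P$ contains a point of $N_\beta\cap K$. By \eqref{signs} and \eqref{cell}, this gives (K1). If $\beta\notin J$, we use that $p_\beta\in K\setminus\Omega$. It must violate one of the inequalities in \eqref{cell}, and \eqref{signs} gives (K2). So $J$ is a signed kernel, a contradiction.
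\end{proof}

\section{Building the polyhedron}

\subsection{Ten coordinate systems}
We place the triples near the vertices
\[
c_i=\Bigl(\cos\frac{\pi i}5,\ \sin\frac{\pi i}5,\ (-1)^i\Bigr),\qquad i\in\Z/10\Z,
\]
of a pentagonal antiprism. The segments $[c_i,c_{i+1}]$ and $[c_i,c_{i+2}]$ are among its edges.

\begin{lemma}\label{frames}
For each $i$ there are affine functions $f_{i,1},f_{i,2},f_{i,3}$ that vanish at $c_i$, have independent gradients, and take the following strict signs at the other vertices:
\[
\begin{array}{c|cccc}
 & c_{i+1}&c_{i+2}&c_{i+4}&\text{all others}\\ \hline
f_{i,1}&+&-&-&+\\
f_{i,2}&-&+&+&+\\
f_{i,3}&+&-&+&+
\end{array}
\]
Moreover, $f_{i,1}+f_{i,2}+f_{i,3}$ is positive at every $c_j$ with $j\ne i$.
\end{lemma}

\begin{proof}
Choose affine functions $h,h_1,h_2$ that are nonnegative on the antiprism, and whose zero sets in it are the pentagon through $c_i$, the edge $[c_i,c_{i+1}]$ and the edge $[c_i,c_{i+2}]$, respectively. Evaluating a linear relation among them at $c_{i+2}$, then at $c_{i+4}$, and then at $c_{i+1}$ shows that they are independent. They all vanish at $c_i$, so their gradients are independent. Their sum $\varphi$ is positive at the other nine vertices.

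Let $\psi$ be an affine function vanishing on the vertical plane through $0$ and $c_i$. Choose it to be negative at $c_{i+2},c_{i+4}$ and positive at $c_{i+6},c_{i+8}$. For small $\varepsilon>0$, the functions
\[
f_{i,1}=h+\varepsilon\psi,\qquad f_{i,2}=h_1-\varepsilon\varphi,\qquad f_{i,3}=h_2-\varepsilon\varphi
\]
have all the required properties.
\end{proof}

We read the second index modulo $3$. The table has two consequences.
\begin{enumerate}
\item[(F1)] For each $i$ and $k$, the wedge $\{f_{i,k}>0>f_{i,k+1}\}$ contains exactly one vertex $c_j$. For $k=1,2,3$ it is $c_{i+1},c_{i+2},c_{i+4}$, respectively.
\item[(F2)] For this $j$, all three functions $f_{j,l}$ are positive at $c_i$. Indeed, $i-j\in\{9,8,6\}$ modulo $10$.
\end{enumerate}

\subsection{Thirty points}
For $\delta>0$, define $p_{i,k}$ by
\[
f_{i,k-1}(p_{i,k})=\delta,\qquad f_{i,k}(p_{i,k})=0,\qquad f_{i,k+1}(p_{i,k})=-\delta .
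\]
Within each triple we then have
\begin{equation}\label{near}
f_{i,k}(p_{i,k+1})>0>f_{i,k}(p_{i,k-1}).
\end{equation}
As $\delta\to0$, the point $p_{i,k}$ tends to $c_i$. Fix $\delta$ so small that, whenever $j\ne i$,
\begin{equation}\label{far}
\operatorname{sign}f_{i,k}(p_{j,l})=\operatorname{sign}f_{i,k}(c_j)
\qquad\text{and}\qquad
\sum_{r=1}^3f_{i,r}(p_{j,l})>0 .
\end{equation}
Then $(p_{i,k},f_{i,k})$ is a configuration.

The points $p_{i,1},p_{i,2},p_{i,3}$ span a triangle in the plane $\{\sum_rf_{i,r}=0\}$. The other $27$ points lie strictly on one side of this plane. Hence all $30$ points are vertices of their convex hull, which has nonempty interior.

\begin{proposition}\label{nokernel}
This configuration has no signed kernel.
\end{proposition}

\begin{proof}
Suppose that $J$ is a signed kernel. By (K2) it is nonempty.

First assume that $J$ contains at most one index from each triple, and take $(i,k)\in J$. By \eqref{near}, the function $\sigma_{i,k}f_{i,k}$ is positive at some point $p_{i,l}$ with $l\ne k$. For every other $\alpha\in J$, the function $\sigma_\alpha f_\alpha$ is positive at $p_{i,k}$ by (K1), and hence at $p_{i,l}$ by \eqref{far}. So (K2) fails for $(i,l)$.

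Now assume that $J$ contains two indices from one triple. We may write them as $(i,k)$ and $(i,k+1)$. By (K1) and \eqref{near},
\[
\sigma_{i,k}=+1,\qquad\sigma_{i,k+1}=-1,\qquad(i,k-1)\notin J .
\]
Let $c_j$ be the vertex given by (F1). By (K1) and \eqref{far}, all remaining members of $J$ belong to the $j$th triple, and by (F2) they have sign $+1$.

Both $f_{i,k}$ and $-f_{i,k+1}$ are positive on the whole $j$th triple. So (K2) forces $J$ to contain an index $(j,l)$. It cannot contain two indices from this triple, since they would have opposite signs, as above. Therefore
\[
J=\{(i,k),\ (i,k+1),\ (j,l)\}.
\]
But $f_{i,k}$, $-f_{i,k+1}$ and $f_{j,l}$ are all positive at $p_{j,l+1}$. So (K2) fails again.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Propositions~\ref{reduction} and~\ref{nokernel} give a notched polyhedron $\Omega$, in general position and with $30$ notches, to which no convex polyhedron sticks.

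Let $n>3$ and $C=[0,1]^{n-3}$, and suppose that $P$ sticks to $\Omega\times C$. Each defining inequality of $P$ is either a defining inequality of $C$ or involves only the first three coordinates. Since $P\subseteq\Omega\times C$, we have $P=P'\times C$ for a convex polyhedron $P'\subseteq\Omega$. If $F$ is a face of $P'$, then $F\times\Int C$ meets a face of $\Omega\times C$, so $F$ meets a face of $\Omega$. Thus $P'$ sticks to $\Omega$, a contradiction.

Finally, the proof of Theorem~\ref{notches} gives an accessible decomposition of $\Omega$. Multiplying its cells by $C$ gives an accessible decomposition of $\Omega\times C$, because each new face either has the form $F\times\Int C$ or lies in a face of $\Omega\times C$. By Lemma~\ref{criterion}, both $\Omega$ and $\Omega\times C$ have mother bodies. \qed

\end{document}
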